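# The price of efficiency in adversarial online learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given the K×m loss matrix of a repeated game, how close to that game's minimax regret can a polynomial-time learner come? We show that the answer is a factor Θ(log K / log log K). One parameter-free algorithm achieves this factor for every matrix and every horizon or discount factor, with no additive error. No efficient learner improves on it by more than a constant factor, unless 3SAT has subexponential circuits.

## 1. Introduction

A game is a matrix $L\in\mathbb R^{K\times m}$, where $K\ge3$ (duplicate a row if necessary). In round $t$ the learner chooses a distribution $x_t$ over the $K$ actions and then observes an outcome $b_t\in[m]$. Its regret is
$$\sum_t w_tL(x_t,b_t)-\min_k\sum_t w_tL(k,b_t).$$
We say that the weights have *length $T$* if
$$0\le w_t\le1,\qquad w_t\ge\tfrac13\ \text{ for } t\le T,\qquad \sum_tw_t\le2T .$$
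This covers the finite horizon $w_t=\mathbf 1[t\le T]$. It also covers discounting, $w_t=\beta^{t-1}$, with $T=\lfloor 1/(1-\beta)\rfloor$. The *minimax regret* $V=V(L,w)$ is the smallest expected regret that a learner can guarantee against every outcome sequence.

Standard algorithms can be very far from $V$. For square loss on a grid of $K$ points with $T=K^2$, we have $V=O(\log K)$, while Hedge with its usual tuning has regret $\Omega(K/\sqrt{\log K})$. Kamble, Loiseau and Walrand [KLW] therefore proposed computing a near-optimal learner from $L$. Their dynamic program does so, but it is exponential in $K$, and for large $K$ they offer only a heuristic. We determine how much of their goal can be reached in polynomial time.

A learner is *efficient* if, given a rational $L$, the horizon or discount factor, and the history, it computes $x_t$ in time polynomial in the input size, $T$ and $t$. It is *$R(K)$-competitive* if its worst-case expected regret is at most $R(K)\,V$ on every instance with $K$ actions.

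**Theorem 1.** There is a deterministic efficient learner that is $O(\log K/\log\log K)$-competitive. It solves one $K\times m$ matrix game per round. Without discounting it does not need to know $T$, and its guarantee holds for all $T$ simultaneously.

**Theorem 2.** For every $\varepsilon\in(0,1)$ there is $c>0$ such that the following hold.

1. If some efficient learner is $(c\log K/\log\log K)$-competitive for all large $K$, then 3SAT has circuits of size $2^{O(n^\varepsilon)}$.
2. If some efficient learner is $(\log K)^{1-\varepsilon}$-competitive for all large $K$, then NP has quasi-polynomial circuits.

Both statements allow randomized learners. Both hold for finite horizons and, separately, for discounting.

Thus, if 3SAT requires circuits of size $2^{n^{\Omega(1)}}$, the best efficient competitive ratio is $\Theta(\log K/\log\log K)$. The same methods nearly determine how well the number $V$ can be estimated.

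**Theorem 3.** $V$ can be approximated within a factor $O(\log K)$ in time polynomial in the input size and $T$. For every $\varepsilon>0$ there is $c>0$ such that achieving a factor $c\log K/\log\log K$ in such time, for all large $K$, would put 3SAT in randomized time $2^{O(n^\varepsilon)}$.

### Previous results

*Particular games.* For prediction with expert advice, optimal or asymptotically optimal strategies are known for two [Cov], three [GPS], four [BEZ] and five experts [CD, BEK]. These solutions depend on the structure of that game.

*General games.* The approximation scheme of [KLW] is exponential in $K$. For centrally symmetric online linear optimization, Gatmiry, Schneider and Jegelka [GSJ] come within a constant factor of the optimal asymptotic coefficient of $\sqrt T$, in time exponential in the dimension. Foster, Rakhlin, Sekhari and Sridharan [FRSS] bound regret in a much more general model through the decision-estimation coefficient. Their lower bound involves localization and a condition on the learner's tails, so it does not give a multiplicative comparison with $V$.

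*Hardness.* In realizable classification, exactly optimal learning is hard [FL]. The optimal mistake bound is also hard to approximate [MRu], even within any sublogarithmic factor under Gap-ETH [Man]. Hardness of estimating a value does not by itself prevent a learner from playing nearly optimally. The computational lower bounds for learners in [BKST, ABH] concern implicitly represented comparator classes. In Theorem 2 the learner receives the entire matrix.

To my knowledge, no efficient learner was previously known to be polylogarithmically competitive on all games, and no constant ratio had been ruled out.

The algorithm in Theorem 1 combines known ingredients. These are Vovk's aggregating algorithm [Vov] with an additive slack (compare [Aud]), optimization of that slack in each round [LS, LG], and AdaHedge tuning [dR]. The new part is Proposition 3.1, which shows that every game is approximately mixable at a rate governed by its own minimax regret. The construction behind Theorem 2 is also new. Its only deep external ingredient is the PCP theorem of Moshkovitz and Raz.

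Throughout, $C$ denotes an absolute constant that may change between occurrences.

## 2. Two lower bounds on the minimax regret

Extend $L$ bilinearly. For $\mu\in\mathbb R_+^m$ put $\varphi(\mu)=\min_kL(k,\mu)$, which is concave and positively homogeneous. Write $e_b$ for the unit vectors and $|\mu|$ for total mass.

For a distribution $q$, fix a best response $k_q$ and let
$$B_q(\mu)=L(k_q,\mu)-\varphi(\mu).$$
Then $B_q$ is nonnegative, convex and positively homogeneous, and $B_q(q)=0$. The one-round minimax regret is
$$V_1=\min_x\max_b\,[L(x,b)-\varphi(e_b)]=\max_q\,[\varphi(q)-\mathbb E_{b\sim q}\varphi(e_b)].$$

**Lemma 2.1.** Let $b_1,\dots,b_n$ be random, let $q_t$ be the law of $b_t$ given the past, and let $\mu=\sum_{t\le n}w_te_{b_t}$. Then
$$V\ge\mathbb E\Big[\sum_{t\le n}w_t\varphi(q_t)-\varphi(\mu)\Big].$$
Consequently, if $N_n$ is the count vector of $n\le T$ independent samples from $q$, then
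$$\mathbb E B_q(N_n)\le3V,\qquad\text{and in particular}\qquad V_1\le 3V. \tag{1}$$

*Proof.* After round $n$, draw outcomes independently from $\hat\mu=\mu/|\mu|$. Let $W=\sum_{t>n}w_t$, and condition on the first $n$ rounds. Any learner loses at least $W\varphi(\hat\mu)$ in expectation after round $n$. By concavity, the best action's expected total loss is at most $\varphi(\mu+W\hat\mu)=\varphi(\mu)+W\varphi(\hat\mu)$. This proves the first claim.

For independent samples from $q$, the claim reads $V\ge\mathbb EB_q(\mu)$. Since $\mathbb E[\mu\mid N_n]=\bar wN_n$ with $\bar w\ge1/3$, Jensen's inequality gives (1). ∎

For distributions $r,r'$ define, with $0/0=0$,
$$S(r,r')=2\varphi\Big(\frac{r+r'}2\Big)-\varphi(r)-\varphi(r'),\qquad \Delta(r,r')=\sum_b\frac{(r_b-r'_b)^2}{r_b+r'_b}\le2 .$$
The next lemma improves the usual two-point bound by a logarithm. This is the source of the $\log\log K$ in Theorem 1.

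**Lemma 2.2.** For all $r,r'$,
$$V\ge\frac{S(r,r')}{180}\sum_{t=1}^T\frac1{1+t\Delta(r,r')}.$$

*Proof.* Write $S$ and $\Delta$ for the two quantities. Let $r_\theta=(1-\theta)r+\theta r'$ and $f(\theta)=\varphi(r_\theta)$. Let $\theta$ be $0$, be $1$, or be uniform on $[0,1]$, each with probability $1/3$. Given $\theta$, draw the outcomes independently from $r_\theta$.

Let $H$ be the history before round $t$, and let $\theta_t=\mathbb E[\theta\mid H]$. Lemma 2.1 and concavity give
$$V\ge\frac13\sum_{t\le T}\mathbb E[f(\theta_t)-f(\theta)].$$

We decompose $f$ into thresholds, as in [Sch]. It equals an affine function minus a finite sum $\sum_ya_y(\theta-y)^+$, with $a_y\ge0$ and $0<y<1$. Then $S=\sum_ya_y\min(y,1-y)$. Also $\mathbb E[f(\theta_t)-f(\theta)]=\sum_ya_yg_y$, where
$$g_y=\mathbb E\min\big\{\mathbb E[(\theta-y)^+\mid H],\ \mathbb E[(y-\theta)^+\mid H]\big\}.$$
It suffices to show that $g_y\ge\min(y,1-y)/(60(1+t\Delta))$. By symmetry we may assume $y\le1/2$.

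Put $\delta=\sqrt{y/(2+4t\Delta)}\le1/2$. On the event $|\theta-y|\le\delta$, both $(\theta-y)^+$ and $(y-\theta)^+$ have integral at least $\delta^2/6$. This follows from the uniform part of the prior, except for $(y-\theta)^+$ when $\delta>y$, where the atom at $0$ contributes $y/3$. Hence
$$g_y\ge\frac{\delta^2}6\sum_H\min\{P^+(H),P^-(H)\},$$
where $P^+$ and $P^-$ are mixtures of the laws $r_\theta^{\otimes(t-1)}$ with $|\theta-y|\le\delta$.

Since $r_y\ge y(r+r')$, each such $\theta$ satisfies $\chi^2(r_\theta\|r_y)\le\delta^2\Delta/y\le1/(4t)$. So $P^+$ and $P^-$ are each within total variation distance $\frac12\sqrt{e^{1/4}-1}<0.3$ of $r_y^{\otimes(t-1)}$. The sum is therefore at least $0.4$, and $g_y\ge\delta^2/15$, as required. ∎

Suppose $8\le\Lambda\le T$, and put $\Delta'=\Delta+\Lambda/T\le3$. Comparison with an integral gives
$$\sum_{t\le T}\frac1{1+t\Delta}\ge\frac1{\Delta'}\ln\Big(1+\frac{T\Delta'}{1+\Delta'}\Big)\ge\frac{\ln(1+\Lambda/4)}{\Delta'}\ge\frac{\ln\Lambda}{2\Delta'}.$$
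Therefore
$$S(r,r')\le\kappa\Big(\Delta(r,r')+\frac\Lambda T\Big),\qquad\text{where }\kappa=\frac{360V}{\ln\Lambda}. \tag{2}$$

## 3. The efficient learner

### 3.1 Every game is approximately mixable

Let $q'$ be a random distribution on $[m]$ that takes finitely many values and has mean $q$. Its *Jensen gap* and its *information* are
$$G=\varphi(q)-\mathbb E\varphi(q')=\mathbb EB_q(q'),\qquad I=\mathbb E\,\mathrm{KL}(q'\|q).$$

**Proposition 3.1.** For every such $q'$ and every $\Lambda\ge8$,
$$G\le CV\Big(\frac I{\ln\Lambda}+\frac{\Lambda^2}T\Big).$$

*Proof.* Concavity gives $G\le V_1\le3V$, so we may assume $T\ge2\Lambda$. Let $n=\lfloor T/\Lambda\rfloor\ge2$. Then (2) holds with $1/n$ in place of $\Lambda/T$. Write $B=B_q$, and restrict to the support of $q$.

We will shrink $q'$ towards $q$ and split the remaining perturbation into a bounded part and a rare part. Inequality (2) controls the shrinking and the bounded part. Inequality (1) controls the rare part.

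**Step 1: splitting.** For each value of $q'$ define
$$h=q'-q,\quad f=q'/q,\quad J=\mathrm{KL}(q'\|q),\quad \nu=q'\,\mathbf 1[f>\Lambda],$$
$$h^\sharp=\nu-|\nu|q,\qquad h^\flat=h-h^\sharp .$$
Both $h^\sharp$ and $h^\flat$ sum to zero.

We have $J=\mathbb E_qF(f)$, where $F(x)=x\ln x-x+1$. For $x\le\Lambda$, $F(x)\ge(x-1)^2/(2\Lambda)$. For $x>\Lambda$, $F(x)\ge\frac12x\ln\Lambda\ge1$. Moreover $h^\flat/q=g-\mathbb E_qg$, where $g=f\mathbf 1[f\le\Lambda]$. It follows that
$$|\nu|\le\frac{2J}{\ln\Lambda},\qquad -\Lambda q\le h^\flat\le\Lambda q,\qquad \sum_b\frac{(h^\flat_b)^2}{q_b}\le\mathbb E_q(g-1)^2\le2\Lambda J. \tag{3}$$

Let $1/s$ be the least power of two that is at least $6\Lambda+3n|\nu|$. Thus $s$ depends on $q'$. Put $W=\mathbb E[1/s]$. By (3),
$$\frac Wn\le\frac{24\Lambda^2}T+\frac{12I}{\ln\Lambda}. \tag{4}$$

**Step 2: shrinking.** For $0<\sigma\le1$, inequality (2) gives
$$\frac{B(q+\sigma h)}\sigma-\frac{B(q+\sigma h/2)}{\sigma/2}=\frac{S(q,q+\sigma h)}\sigma\le\kappa\Big(\sum_b\frac{\sigma h_b^2}{2q_b+\sigma h_b}+\frac1{n\sigma}\Big).$$
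By Taylor's formula,
$$J=\int_0^1(1-y)\sum_b\frac{h_b^2}{q_b+yh_b}\,dy .$$
For $y\in[\sigma/4,\sigma/2]$ we have $1-y\ge1/2$ and $q+yh\le2q+\sigma h$. That interval therefore contributes at least $\frac18\sum_b\sigma h_b^2/(2q_b+\sigma h_b)$ to $J$. Summing over $\sigma=1,\frac12,\dots,2s$ and taking expectations yields
$$G\le\mathbb E\frac{B(q+sh)}s+\kappa\Big(8I+\frac Wn\Big). \tag{5}$$

Define a new expectation by $\tilde{\mathbb E}X=\mathbb E[X/s]/W$. Then $\tilde{\mathbb E}[sh]=0$. Put
$$\bar h=\tilde{\mathbb E}[3sh^\sharp]=-\tilde{\mathbb E}[3sh^\flat].$$
Since $s\Lambda\le1/6$, both $3sh^\flat$ and $\bar h$ lie between $-q/2$ and $q/2$.

The vector $q+sh$ is the average of the three distributions
$$q+3sh^\flat,\qquad q+\bar h,\qquad q+3sh^\sharp-\bar h .$$
(Step 4 shows that the third is nonnegative.) Convexity also gives $B(q+\bar h)\le\tilde{\mathbb E}B(q-3sh^\flat)$. Hence
$$\mathbb E\frac{B(q+sh)}s\le\frac W3\,\tilde{\mathbb E}S(q+3sh^\flat,q-3sh^\flat)+\frac W3\,\tilde{\mathbb E}B(q+3sh^\sharp-\bar h). \tag{6}$$

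**Step 3: the bounded part.** By (3),
$$\Delta(q+3sh^\flat,q-3sh^\flat)\le36s^2\Lambda J\le6sJ.$$
By (2), the first term on the right of (6) is at most $\frac\kappa3(6I+W/n)$.

**Step 4: the rare part.** Define
$$\rho=q+3nsh^\sharp=(1-3ns|\nu|)q+3ns\nu,\qquad q''=q-\frac n{n-1}\bar h .$$
Both are distributions, and $\frac1n\tilde{\mathbb E}\rho+(1-\frac1n)q''=q$.

We can therefore generate $n$ independent samples from $q$ as follows. Each sample is *special* with probability $1/n$. For a special sample, draw a fresh $\rho$ under $\tilde{\mathbb E}$ and then draw the outcome from $\rho$. Draw the other samples from $q''$.

With probability at least $1/e$, exactly one sample is special. Given this event and that sample's $\rho$, the mean count vector is
$$\rho+(n-1)q''=n(q+3sh^\sharp-\bar h).$$
Since $B$ is nonnegative, convex and homogeneous, (1) gives
$$3V\ge\mathbb EB(N_n)\ge\frac ne\,\tilde{\mathbb E}B(q+3sh^\sharp-\bar h).$$
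So the second term on the right of (6) is at most $3VW/n$.

Combining these bounds with (5) gives $G\le10\kappa I+(2\kappa+3V)W/n$. Now apply (4). ∎

### 3.2 The algorithm

Compute $V_1$ by linear programming. If $V_1=0$, playing the minimizing $x$ forever has no positive regret. Otherwise set $A_0=V_1$, and in round $t$ do the following.

1. Set $\eta_t=(\ln K)/A_{t-1}$ and $p_t(k)\propto\exp\big(-\eta_t\sum_{i<t}w_iL(k,b_i)\big)$.
2. For each outcome $b$, compute $M_t(b)=-\eta_t^{-1}\ln\sum_kp_t(k)e^{-\eta_tw_tL(k,b)}$.
3. Play an $x_t$ that attains $\delta_t=\min_x\max_b\,[w_tL(x,b)-M_t(b)]$.
4. Set $A_t=A_{t-1}+\max(\delta_t,0)$.

**Lemma 3.2.** Let $X,Y\ge0$. Suppose that $G\le XI+Y/T$ for every random distribution taking at most $K$ values. Then the algorithm's regret on every sequence is at most $2(X\ln K+V_1+2Y)$.

*Proof.* Let
$$\Phi_t(\eta)=-\frac1\eta\ln\Big(\frac1K\sum_ke^{-\eta\sum_{i\le t}w_iL(k,b_i)}\Big).$$
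This is nonincreasing in $\eta$, and $\eta_t$ is nonincreasing in $t$. Since $M_t(b_t)=\Phi_t(\eta_t)-\Phi_{t-1}(\eta_t)$, we get
$$\sum_{t\le n}M_t(b_t)\le\Phi_n(\eta_n)\le\min_k\sum_{t\le n}w_tL(k,b_t)+A_{n-1}.$$
So the regret after $n$ rounds is at most $2A_n$.

It remains to bound $A_n$. Since $M_t(b)\ge w_t\varphi(e_b)$, we always have $\delta_t\le V_1$.

By the minimax theorem, $\delta_t=w_t\varphi(q)-\mathbb E_{b\sim q}M_t(b)$ for some $q$. Draw $b\sim q$, and then draw $k$ from
$$P(k\mid b)=p_t(k)\,e^{\eta_t(M_t(b)-w_tL(k,b))}.$$
Let $q'$ be the law of $b$ given $k$. Its information $I$ is the mutual information of $k$ and $b$, so
$$\mathbb EM_t(b)=w_t\,\mathbb EL(k,b)+\frac{\mathbb E\,\mathrm{KL}(P(\cdot\mid b)\|p_t)}{\eta_t}\ge w_t\,\mathbb E\varphi(q')+\frac I{\eta_t}.$$
Thus $\delta_t\le w_tG-I/\eta_t$. Once $A_{t-1}\ge X\ln K$, this is at most $w_tY/T$. Hence $A_n\le X\ln K+V_1+2Y$ for all $n$. ∎

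**Proof of Theorem 1.** Take $\Lambda=8(\ln K)^{1/3}$. By Proposition 3.1, Lemma 3.2 and (1), the regret is at most
$$CV\Big(\frac{\ln K}{\ln\Lambda}+\Lambda^2\Big)\le CV\frac{\ln K}{\ln\ln K}.$$

For a finite-precision implementation, replace $M_t(b)$ by a rational lower approximation within $2^{-t}V_1$, and round $\delta_t$ up to a multiple of $2^{-t}V_1$. All numbers then have polynomial length, and the bound in Lemma 3.2 increases by $O(V_1)$. The algorithm uses neither $T$ nor $\Lambda$. ∎

## 4. No efficient learner does better

We construct a game on a binary tree of depth $d=\Theta(\log K)$. Each internal node carries a lock built from a formula, and only the formulas along one hidden path are satisfiable. A learner that knows the path has logarithmic regret. An efficient learner cannot tell which way the path turns, so it suffers constant regret at every level.

The nodes are the binary strings of length at most $d$. We write $u\preceq v$ if $u$ is a prefix of $v$, and $u\prec v$ if it is a proper prefix. In this section $n$ is the bit length of a formula, and $d\ge\max(2,\log_2n)$.

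### 4.1 Locks

A *lock* is a finite set of *keys*, partitioned into (possibly empty) *classes*, together with a set $J_u$ of keys for each node $u$. A *transversal* consists of one key from each class. The lock is *$s$-closed* if every transversal meets $J_u$ for all but at most $s$ nodes $u$.

We use the following theorem. Its parameter $\delta>0$ may depend on $n$.

**Theorem (Moshkovitz–Raz [MRa]).** A 3SAT instance of size $n$ can be transformed, in time $\mathrm{poly}(n)\,2^{\mathrm{poly}(1/\delta)}$, into a bipartite graph with edge set $E$, an alphabet $\Sigma$, and a constraint on the two endpoint labels of each edge. Here $|E|\le\mathrm{poly}(n/\delta)$ and $\log|\Sigma|\le\mathrm{poly}(1/\delta)$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise every labeling satisfies at most a $\delta$ fraction of them.

**Lemma 4.1.** There are integers $N\le(nd)^{C}$ and $Q\le2^{d^C}$, and a randomized algorithm running in time $2^{d^C}$, with the following property. The algorithm turns a formula $F$ into a lock with at most $N$ classes and at most $Q$ keys, such that:

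- (a) If $F$ is satisfiable, there is a transversal $Y$, depending only on $F$, with $\Pr[Y\cap J_u\ne\emptyset]\le1/(4d^2)$ for every $u$.
- (b) If $F$ is unsatisfiable, the lock is $N$-closed with probability at least $1-4^{-d}$.

*Proof.* Apply the theorem with $\delta^{-1/2}=4d^2(d+3)$. A key is an edge together with a pair of labels that satisfies it. Its class is its edge. Choose $N$, depending only on $n$ and $d$, with $N\ge|E|\log_2|\Sigma|+d$.

For each node $u$ independently, mark each pair (vertex $x$, label) independently with probability
$$\frac1{4d^2}\cdot\frac{\deg x}{2|E|}.$$
Let $J_u$ consist of the keys that use a marked pair. A satisfying labeling gives a transversal that uses one label per vertex, which proves (a).

For (b), suppose a transversal $Y$ uses $\ell(x)$ labels at vertex $x$. Put
$$g=\sum_x\ell(x)\frac{\deg x}{2|E|}=\mathbb E_{xx'\in E}\frac{\ell(x)+\ell(x')}2 .$$
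Give each vertex a uniformly random label among those used there. By the AM–GM and Jensen inequalities, the expected fraction of satisfied edges is at least $\mathbb E_{xx'}[1/(\ell(x)\ell(x'))]\ge g^{-2}$. Hence $g\ge\delta^{-1/2}$, and
$$\Pr[Y\cap J_u=\emptyset]\le e^{-g/(4d^2)}\le2^{-d-3}.$$
There are at most $|\Sigma|^{2|E|}$ transversals and at most $2^{(d+1)N}$ sets of $N$ nodes. So the probability that some transversal misses $N$ of the sets $J_u$ is at most $|\Sigma|^{2|E|}4^{-N}\le4^{-d}$. ∎

### 4.2 The game

Place a lock at every internal node $v$. It has $N_v\le N$ classes, at most $Q$ keys, and sets $J_{v,u}$. Define
$$M=4dNQ(2d)^d,\qquad \bar K=2^d(d+1)^3(1+2^dN),\qquad T=\bar K(dM)^2,\qquad \gamma=\frac d{20T}.$$
Fix any weights of length $T$.

**Outcomes.** There is a *null* outcome, a *claim* at each non-root node $z$, and a *key outcome* $(v,y)$ for each key $y$ of the lock at $v$. The outcome $(v,y)$ *hits* $u$ if $y\in J_{v,u'}$ for some $u'\preceq u$.

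**Portfolios.** A *portfolio* is a nonnegative vector $\pi$ on the nodes with $|\pi|\le1$. Write $\pi[z]=\sum_{u\succeq z}\pi_u$. A portfolio is *local, based at the internal node $v$*, if it is supported on $\{v,v0,v1\}$ and its entries are multiples of $1/d$.

**Audits.** An *audit* is a function on outcomes that vanishes on claims and on the null outcome. It is either identically zero or, for a class $e$ of the lock at $v$,
$$a_{v,e}(v',y)=\mathbf 1[v'=v]\,\big(1/N_v-\mathbf 1[y\in e]\big).$$

**Actions.** An action is a pair $(\pi,a)$ of a local portfolio and an audit. Thus $2^d\le K\le\bar K$, and $\log K=\Theta(d)$.

**Losses.** The loss of $(\pi,a)$ is zero on the null outcome. On the claim at $z$ it is $\psi(\pi[z])$, where $\psi(x)=(x+x^2)/5$. On the key outcome $(v,y)$ it is
$$\gamma\Big(\sum_u\pi_u\,g_{v,y}(u)-M(1-|\pi|)\,a(v,y)\Big),$$
where
$$g_{v,y}(u)=-\mathbf 1[v\prec u]+\sum_{z\preceq v,\ z\not\preceq u}d^{\,|v|-|z|+1}+M\,\mathbf 1[(v,y)\text{ hits }u].$$
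In the analysis we use the same formulas for portfolios that are not local.

A key at $v$ thus pays a small premium to mass below $v$. It penalizes mass that is hit, and mass outside the subtree of $v$. Audits let the learner profit when the adversary underuses a class.

We need two numerical facts. First, every loss on a key outcome has magnitude at most $\xi=dM/T$, and $\bar KT\xi^2=1$. Second, $\psi''\ge(\psi')^2$ on $[0,1]$, so $e^{-w\psi}$ is concave there for $0\le w\le1$.

### 4.3 The minimax regret is small

**Proposition 4.2.** Let $\zeta$ be a leaf and let $s\ge2$. If the lock at every internal node $v\not\prec\zeta$ is $s$-closed, then $V\le C\ln(ds)$.

*Proof.* Truncate the weights so far beyond round $T$ that the discarded rounds affect regret by at most $1$. By the minimax theorem, as in [AABR], it suffices to bound the expected regret against a random sequence whose law is known. The learner then knows the conditional law $q_t$ of $b_t$ before round $t$.

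Let $a_t$ be an audit of maximal mean under $q_t$, and call that mean $\alpha_t\ge0$. Let $h_t(u)$ be the probability under $q_t$ of a key outcome that hits $u$. Put
$$\lambda_t(v)=\sum_yq_t(v,y),\qquad P_t(z)=\sum_{v\succeq z}\lambda_t(v)\,d^{\,|v|-|z|+1},$$
$$c_t(u)=-\sum_{v\prec u}\lambda_t(v)+\sum_{z\not\preceq u}P_t(z)+M\big(\alpha_t+h_t(u)\big)\ \ge-1 .$$
Key outcomes contribute exactly $\gamma(\langle\pi,c_t\rangle-M\alpha_t)$ to the conditional expected loss of $(\pi,a_t)$. With any other audit they contribute at least this much.

For $u'\preceq u$ we have $h_t(u')\le h_t(u)$, and hence
$$c_t(u')-c_t(u)\le\sum_{u'\preceq v\prec u}\lambda_t(v)+\sum_{u'\prec z\preceq u}P_t(z)\le P_t(u')\Big(\frac1d+\sum_{j\ge1}d^{-j}\Big)\le\frac{3P_t(u')}d. \tag{7}$$
Deleting mass, or moving it to an ancestor, never increases the loss on a claim.

**Step 1: any portfolio can be made local.** We show that for each portfolio $\pi$ there is a local portfolio whose conditional expected loss in round $t$, with audit $a_t$, is larger by at most $6\gamma/d$.

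Let $v$ be a deepest node with $P_t(v)\ge1$, or the root if there is none. It is internal, because $P_t$ vanishes on leaves. Modify $\pi$ as follows.

- Delete all mass outside the subtree of $v$. This costs nothing, since $c_t\ge P_t(v)-1\ge0$ there.
- Move all mass below each child of $v$ up to that child. By (7) this costs at most $3\gamma/d$.
- Round the three remaining entries down to multiples of $1/d$. This costs at most $3\gamma/d$.

The weighted total of these costs over all rounds is at most $12T\gamma/d<1$. We may therefore let the learner play arbitrary portfolios.

**Step 2: the randomness in key outcomes is negligible.** Let $\ell_t(\pi)$ be the realized loss of $(\pi,a_t)$. Define
$$\tilde\ell_t(\pi)=\gamma\big(\langle\pi,c_t\rangle-M\alpha_t\big)+\sum_z\psi(\pi[z])\,\mathbf 1[b_t\text{ is the claim at }z].$$

For each action $(\pi,a)$, the weighted cumulative loss on key outcomes, minus the sum of its conditional means, is a martingale. The same holds for each local $\pi$ paired with the audits $a_t$. These are at most $2\bar K$ martingales, each of total variance at most $2T\xi^2$.

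Let $Z$ be the largest absolute value that any of them reaches. Doob's inequality gives $\mathbb EZ^2\le16\bar KT\xi^2=16$. For every action $(\pi,a)$ and every interval $\mathcal I$ of rounds,
$$\sum_tw_t\tilde\ell_t(\pi)\le\sum_tw_tL((\pi,a),b_t)+Z,\qquad \sum_{t\in\mathcal I}w_t\ell_t(\pi)\le\sum_{t\in\mathcal I}w_t\tilde\ell_t(\pi)+2Z. \tag{8}$$

**Step 3: two short lists of portfolios suffice.** Put $\theta=T/(2d)^d$. Let $\tau$ be the first round such that $\sum_{t\le\tau}w_t\lambda_t(v)\ge\theta$ for some internal $v\not\prec\zeta$. The learner recognizes round $\tau$ before playing it. If there is no such round, set $\tau=\infty$ and ignore all terms involving $\mathcal A_2$ below.

We construct a fixed list $\mathcal A_1$ and a list $\mathcal A_2$ that is known before round $\tau$. Each contains at most $Cd^4s$ local portfolios, and every local $\pi$ satisfies
$$\min_{\pi_1\in\mathcal A_1}\sum_{t<\tau}w_t\tilde\ell_t(\pi_1)+\min_{\pi_2\in\mathcal A_2}\sum_{t\ge\tau}w_t\tilde\ell_t(\pi_2)\le\sum_tw_t\tilde\ell_t(\pi)+1. \tag{9}$$

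Let $\mathcal A_1$ consist of the local portfolios based at proper prefixes of $\zeta$. Suppose $\pi$ is based at another node, and let $u'$ be the shortest prefix of that node that is not a prefix of $\zeta$. By the definition of $\tau$,
$$\sum_{t<\tau}w_tP_t(u')\le2^dd^d\theta=T.$$
Moving all the mass of $\pi$ to $u'$ gives a member of $\mathcal A_1$. By (7), this raises $\sum_{t<\tau}w_t\tilde\ell_t$ by at most $3\gamma T/d<1$. This proves (9) when $\tau=\infty$.

Now let $\tau<\infty$. Let $v$ be a node that triggers $\tau$, and put $\mu=\sum_{t\le\tau}w_tq_t$. The keys at $v$ have total $\mu$-mass $\lambda\ge\theta$. There are two cases.

- Some class $e$ at $v$ has mass at most $\lambda/(2N_v)$. The audit $a_{v,e}$ then shows that $\sum_tw_t\alpha_t\ge\theta/(2N)$. Put $U=\emptyset$.
- Otherwise, each class contains a key of mass at least $\theta/(2NQ)$. Choose a transversal $Y$ of such keys, and put $U=\{u:Y\cap J_{v,u}=\emptyset\}$. Since the lock is $s$-closed, $|U|\le s$.

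In both cases, every $u\notin U$ satisfies
$$M\sum_tw_t\big(\alpha_t+h_t(u)\big)\ge\frac{M\theta}{2NQ}=2dT.$$

Let $\mathcal A_2$ consist of the local portfolios supported in $U$, including zero. If $\pi\in\mathcal A_2$, then (9) holds with $\pi_2=\pi$ and with $\pi_1$ as above. Otherwise $\pi$ has mass at least $1/d$ outside $U$, so
$$\sum_tw_t\langle\pi,c_t\rangle\ge-2T+2T=0.$$
Then (9) holds with $\pi_1=\pi_2=0$.

**Step 4: the learner.** Run exponential weights with rate $1$ on the losses $w_t\ell_t$. Use the list $\mathcal A_1$ before round $\tau$, and restart with $\mathcal A_2$ at round $\tau$. Play the mean portfolio $\bar\pi_t$ under the current weights $p_t$, with audit $a_t$. Then
$$w_t\ell_t(\bar\pi_t)\le-\ln\sum_\pi p_t(\pi)e^{-w_t\ell_t(\pi)}+\frac{w_t^2\xi^2}2 .$$
On a claim, this follows from the concavity of $e^{-w_t\psi}$. On a key outcome, $\ell_t$ is affine and bounded by $\xi$, so it follows from Hoeffding's lemma.

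The error terms sum to at most $T\xi^2\le1$. In each stage, the logarithms telescope to at most the loss of the best portfolio on the list plus $\ln|\mathcal A_i|$. Together with Step 1, (8) and (9), the expected regret is at most $2\ln(Cd^4s)+4\,\mathbb EZ+3$. ∎

### 4.4 An adversary that follows the hidden path

Fix a leaf $\zeta$. Suppose that the locks at the nodes $v\prec\zeta$ are generated from satisfiable formulas, with transversals $Y_v$ as in Lemma 4.1(a).

The adversary starts at the root. In each round $t\le T$ in which its position $v$ is internal, it acts as follows.

- With probability $p=10\gamma=d/(2T)$, it plays the claim at the child of $v$ that is off the path to $\zeta$. It then moves to the child on the path.
- Otherwise it plays $(v,y)$, with $y$ uniform in $Y_v$.

In all other rounds it plays the null outcome. The sequence does not depend on the learner.

**The best action.** Call the choice of $\zeta$ and the locks *good* if no $(v,y)$ with $v\prec\zeta$ and $y\in Y_v$ hits $\zeta$. By Lemma 4.1(a) and a union bound over $d(d+1)$ pairs of nodes, this has probability at least $1/2$.

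In the good case, the unit portfolio at $\zeta$ gains $\gamma$ on every key outcome played and loses nothing on the claims played. By Markov's inequality, in each round $t\le T$ the adversary has not yet reached $\zeta$ with probability at least $1/2$. So it plays a key with probability at least $1/4$. The action $(0,0)$ always has loss zero. Thus, conditionally on $\zeta$ and the locks,
$$\mathbb E[\text{total loss of the best action}]\le-\frac{\gamma T}{12}\,\mathbf 1[\text{good}]=-\frac d{240}\,\mathbf 1[\text{good}]. \tag{10}$$

**The learner.** Consider a round in which the adversary is at an internal node $v$. Let $X_i$ be the mean of $\pi[vi]$ under the learner's mixed action, for $i=0,1$. Write $X_{\rm on}$ and $X_{\rm off}$ for these two numbers, according to which child is on the path.

Every audit has mean zero on a uniform key from a transversal. Also $\psi(x)\ge x/5$. So the learner's conditional expected loss in this round is at least
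$$\frac p5X_{\rm off}-\gamma(X_{\rm on}+X_{\rm off})=\gamma(X_{\rm off}-X_{\rm on}). \tag{11}$$
The learner can gain only by predicting the next turn of the path.

### 4.5 Proof of Theorem 2

We use a standard minimax argument.

**Lemma 4.3.** For all $\sigma$ and $\epsilon>0$, at least one of the following holds.

- 3SAT on $n$-bit inputs has a circuit of size $\mathrm{poly}(\sigma,n,1/\epsilon)$.
- There are distributions $\mathcal D_1$ on satisfiable formulas and $\mathcal D_0$ on unsatisfiable formulas that no circuit of size $\sigma$ distinguishes with advantage greater than $\epsilon$.

*Proof.* One player chooses a satisfiable $F_1$ and an unsatisfiable $F_0$. The other chooses a circuit $A$ of size at most $\sigma$, or the negation of one, and receives $A(F_1)-A(F_0)$.

If the value is at most $\epsilon$, take the marginals of the first player's optimal strategy. Otherwise, some distribution over circuits accepts every satisfiable formula with probability at least $\epsilon$ higher than it accepts any unsatisfiable one. By Hoeffding's inequality and a union bound over inputs, a threshold vote of $O(n/\epsilon^2)$ suitable samples decides 3SAT. ∎

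Fix an efficient learner. Building the game and simulating the learner for $T$ rounds can be done by circuits of size $\sigma=2^{O(d^{C_0})}$. Here $C_0$ is absolute, and only the implied constant depends on the learner. For discounting we use $\beta=1-1/T$.

Apply Lemma 4.3 with this $\sigma$ and $\epsilon=d^{-2}$, and suppose that its second alternative holds. Choose $\zeta$ uniformly. Independently for each internal node $v$, draw a formula from $\mathcal D_1$ if $v\prec\zeta$ and from $\mathcal D_0$ otherwise. Generate its lock by Lemma 4.1.

With probability at least $1-2^{-d}$, every lock off the path is $N$-closed. Every lock is trivially $2^{d+1}$-closed. Proposition 4.2 therefore gives
$$\mathbb EV\le C\ln(nd). \tag{12}$$

Now run the adversary of Section 4.4. Fix a round $t\le T$. Condition on the times of the earlier claims and on the current position $v$, assumed internal. The rest of $\zeta$ is still uniform. The history uses only transversals at prefixes of $v$.

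For each $\zeta\succ v$, change the distributions of the formulas at the nodes $v'$ with $v\prec v'\prec\zeta$ from $\mathcal D_1$ to $\mathcal D_0$, one node at a time. Each change moves $\mathbb EX_i$ by at most $\epsilon$. Otherwise we could fix all other formulas, the history and all random bits, and threshold $X_i$, to obtain a circuit that distinguishes $\mathcal D_1$ from $\mathcal D_0$. This circuit needs no satisfying assignment for its input, because the history does not involve the lock at $v'$.

After these at most $d$ changes, the joint law of the game and the history no longer depends on the rest of $\zeta$. In that experiment $\mathbb E[X_{\rm off}-X_{\rm on}]=0$. In the real experiment, therefore,
$$\mathbb E[X_{\rm off}-X_{\rm on}]\ge-2d\epsilon .$$
By (11), the learner's expected total loss is at least $-2d\epsilon\gamma T\ge-1$. By (10), its expected regret is at least $d/480-1$.

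Suppose the learner's competitive ratio is at most $R$ for all $K\in[2^d,\bar K]$. Then (12) implies
$$\frac d{480}-1\le CR\ln(nd). \tag{13}$$

For part 1, take $d=\lceil n^{\varepsilon/(2C_0)}\rceil$. Then we can take $R\le Ccd/\ln d$, and $\ln(nd)\le(1+2C_0/\varepsilon)\ln d$. If $c$ is small enough in terms of $\varepsilon$, then (13) fails for all large $n$. So the first alternative of Lemma 4.3 holds, and it gives circuits of size $2^{O(n^\varepsilon)}$.

For part 2, take $d=\lceil(\log_2n)^{2/\varepsilon}\rceil$. The right side of (13) is then $O(d^{1-\varepsilon/2})$, so (13) again fails for large $n$. The resulting circuits have size $2^{\mathrm{polylog}\,n}$. ∎

## 5. Estimating the minimax regret: proof of Theorem 3

**Approximation.** Define
$$D=\max_{r,r'}\frac{S(r,r')}{\Delta(r,r')+1/T}.$$
We show that
$$\frac{D+V_1}C\le V\le C(D+V_1)\ln K. \tag{14}$$
The first inequality follows from Lemma 2.2 and (1).

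For the second, let $q'$ take at most $K$ values. Realize it as a function of a uniform point of $[0,1)$ that is constant on each of at most $K$ intervals. Let $q^{(i)}$ be its conditional mean given the first $i$ binary digits of the point.

Each step of this martingale moves from $(r+r')/2$ to $r$ or $r'$, with equal probabilities. In conditional expectation, the step lowers $\varphi$ by $S(r,r')/2$. It raises $\mathrm{KL}(\cdot\|q)$ by the Jensen–Shannon divergence of $r$ and $r'$. That divergence is at least $\Delta(r,r')/4$, because $(1+z)\ln(1+z)+(1-z)\ln(1-z)\ge z^2$.

A step has $r\ne r'$ only if the current dyadic interval contains a breakpoint in its interior. So the expected number of such steps is at most
$$\sum_{i\ge0}\min(1,K2^{-i})\le\log_2K+3 .$$
Summing over the steps gives $G\le2DI+D(\log_2K+3)/(2T)$. Lemma 3.2 now proves (14).

It remains to estimate $D$. We have
$$S(r,r')=\max_{k,k'}\,\big[\varphi(r+r')-L(k,r)-L(k',r')\big],$$
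$$\Delta(r,r')=\sum_b\max_{0\le\theta\le1}\big[2\theta|r_b-r'_b|-\theta^2(r_b+r'_b)\big].$$
Restricting $\theta$ to multiples of $1/T$ lowers $\Delta$ by at most $1/(2T)$. For each pair $(k,k')$, maximizing the resulting ratio is a linear-fractional program of polynomial size. This determines $D$ within a factor of $2$.

**Hardness.** Given a formula $F$, generate every lock from $F$.

If $F$ is unsatisfiable, Proposition 4.2 gives $V\le C\ln(nd)$ with probability at least $1-2^{-d}$.

If $F$ is satisfiable, choose $\zeta$ uniformly and independently of the locks. Then (11) has mean zero for every learner, so (10) gives
$$V\ge\frac d{240}\Pr[\text{good}\mid\text{locks}].$$
The conditional probability has mean at least $1/2$. Hence $V\ge d/960$ with probability at least $1/3$.

With $d=\lceil n^{\varepsilon/(2C_0)}\rceil$, the two cases differ by a factor $\Omega_\varepsilon(\log K/\log\log K)$. The reduction and the assumed approximation algorithm together run in time $2^{O(n^\varepsilon)}$. A constant number of repetitions decides 3SAT with bounded error. ∎

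## 6. Remaining questions

The hard games have $m$ and $T$ quasi-polynomial in $K$. It is open whether the tight lower bound persists when both are polynomial in $K$. For estimating $V$, as opposed to playing, Theorem 3 leaves a gap of $\log\log K$.
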